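\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{introthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Complements of very general pairs of hypersurfaces]{A short proof of the algebraic Green--Griffiths--Lang conjecture for very general pairs of hypersurfaces of total degree $2n$}
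\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascher, Turchet and Yeong showed that two very general hypersurfaces in $\PP^n$ whose degrees add up to $2n$ have a complement that is algebraically hyperbolic outside a proper closed subset. We give an elementary proof, with the same constants, that treats all $n\geq 2$ together. It produces an explicit exceptional set of dimension at most two.
\end{abstract}

\subjclass[2020]{14J70, 32Q45}
\keywords{Algebraic hyperbolicity, log variety, associated line}

\maketitle

\section{Introduction}

When a pair $(X,D)$ is of log general type, the entire curves in $X\setminus D$ are expected to lie in a single proper subvariety. This is the logarithmic form of the Green--Griffiths--Lang conjecture. Its algebraic counterpart rests on a notion due to Demailly \cite{Dem} for $D=\emptyset$ and to Chen \cite{Chen} in general.

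\begin{definition}
Let $D$ be an snc divisor on a smooth complex projective variety $X$ with an ample line bundle $H$, and let $Z\subsetneq X$ be closed. The pair $(X,D)$ is \emph{algebraically hyperbolic modulo $Z$} if, for some $\varepsilon>0$, the inequality
\[
2g(Y)-2+|f^{-1}(D)|\geq\varepsilon\deg f^*H
\]
holds whenever $Y$ is a smooth projective curve and $f\colon Y\to X$ is nonconstant with $f(Y)\not\subset Z\cup D$.
\end{definition}

\begin{conjecture}[Algebraic Green--Griffiths--Lang Conjecture]
If $K_X+D$ is big, then $(X,D)$ is algebraically hyperbolic modulo some $Z\subsetneq X$.
\end{conjecture}

For a very general hypersurface $D\subset\PP^n$ of degree at least $2n+1$, Chen \cite{Chen} and Pacienza--Rousseau \cite{PR} showed that one can take $Z=\emptyset$. In degree $2n$ some lines meet $D$ in only two points, so an exceptional set is needed. This degree was treated by Chen, Riedl and Yeong \cite{CRY} for irreducible $D$, and by Ascher, Turchet and Yeong \cite{ATY} for $D$ with two components.

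We give a new proof of the latter result, \cite[Theorem 1]{ATY}. The bound on $\dim Z$ below, and the description of $Z$ in Definition~\ref{def:Z}, are by-products of the proof.

\begin{introthm}\label{thm:main}
Let $n\geq2$, and let $D=D_1+D_2\subset\PP^n$ be a very general pair of hypersurfaces of degrees $d_1,d_2\geq 1$ with $d_1+d_2=2n$. Put $H=\OO_{\PP^n}(1)$. There is a closed subset $Z\subsetneq\PP^n$, of dimension at most two, with the following property. If $Y$ is a smooth projective curve and $f\colon Y\to\PP^n$ is nonconstant with $f(Y)\not\subset Z\cup D$, then
\begin{enumerate}
\item $2g(Y)-2+|f^{-1}(D)|\geq\deg f^*H$ when $n\geq3$;
\item $2g(Y)-2+|f^{-1}(D)|\geq\frac12\deg f^*H$ when $n=2$.
\end{enumerate}
\end{introthm}

\subsection{Sketch of proof}
We use the variational method of Clemens, Ein and Voisin \cite{Cle86,Ein,Voi96}, which was adapted to pairs in \cite{PR,CRY,ATY}. Only first-order deformations are needed. We obtain them from derivations of the field $\CC$, a standard device in differential algebra (see \cite{Bui}), so the whole argument takes place on one curve.

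Write $\chi=2g(Y)-2+|f^{-1}(D)|$ and $e=\deg f^*H$, and put
\begin{equation}\label{eq:constants}
c=\begin{cases}1&\text{if }n\geq3,\\ 2&\text{if }n=2,\end{cases}
\qquad\qquad \kappa=c(n-1)+1=\max(n,3).
\end{equation}
We must show that $c\chi\geq e$. If this fails, then an \emph{associated line} passes through each point of the curve (\S\ref{sec:lines}). This step follows \cite{Voi98,Cle03,ClR,CRY,ATY}. Let $s$ be the degree of this family of lines, and let $\tau\geq0$ be the number of zeros of the logarithmic differential of $f$. We reach a contradiction by proving
\[
e\ \leq\ \kappa s+\tau\ \leq\ c\chi .
\]
The right inequality comes from a second use of the linear algebra that produced the lines (\S\ref{sec:lower}). For the left one (\S\ref{sec:upper}), we perturb the equations of $D$ by forms vanishing on an associated line. If the line moves, its motion gives a nonzero section of a line bundle of degree $3s+\tau-e$. If it does not, the points of $D$ and of the curve on the line have constant cross-ratios, and a count of zeros gives $e\leq\kappa s$.

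The use of the degree $s$ is the scroll method of Coskun and Riedl \cite{CoR}, recently developed by Lou--Zhao \cite{LZ} and Seo \cite{Seo} in the compact case. The motion of the line is the subject of the integrability arguments in \cite{Voi98,ClR}, and the cross-ratios appear in \cite{CRY,ATY}. The main change here is that we never prove that the motion vanishes, since either alternative gives the bound we need.

As a result, the proof dispenses with the families of curves, the integrability lemma, the moduli space of pointed rational curves and the boundedness argument of \cite{ATY}. For $n=2$ it also dispenses with the semistability of the log tangent bundle, the Grauert--M\"ulich theorem, the computation of the jumping lines and their description by Lefschetz elements. No result of the papers cited above is assumed.

\section{Preliminaries}

This section defines the exceptional set, computes the degree of the log normal bundle of a curve, and constructs maps to that bundle from a Lazarsfeld kernel bundle.

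Assume $d_1\leq d_2$, so that $d_2\geq2$. Let $\PP^n$ be the space of lines in $V=\CC^{n+1}$, and put
\[
B_j=H^0(\PP^n,\OO(d_1-j))\oplus H^0(\PP^n,\OO(d_2-j)),\qquad B=B_0.
\]
Let $D$ be defined by a pair $F=(F_1,F_2)\in B$ \emph{whose coefficients are algebraically independent over $\QQ$}. This excludes countably many hypersurfaces of $B$, and it is our only generality assumption. Such an $F$ lies in every nonempty open subset of $B$ defined over $\QQ$. In particular $D_1$ and $D_2$ are smooth and meet transversally.

For $v\in V$, let $\partial_vF\in B_1$ be the pair of directional derivatives. For $A\in\End(V)$, let $A\cdot F=\sum_j (AX)_j\,\partial F/\partial X_j\in B$. For $\gamma\in\CC^2$, let $\gamma F=(\gamma_1F_1,\gamma_2F_2)$. The same notation is used over extensions of $\CC$.

\subsection{The exceptional set}
Let $\Sigma\subset\PP^n$ be the set of points where the gradients $\nabla F_1$ and $\nabla F_2$ are linearly dependent.

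\begin{definition}\label{def:Z}
For $n\geq3$, let $Z$ be the closure of the union of the lines that meet $D$ in at most three points. For $n=2$, where $(d_1,d_2)$ is $(1,3)$ or $(2,2)$, let $Z$ be the union of the lines that meet $D$ in at most two points and of the members of the pencil $\langle F_1^{d_2/d_1},F_2\rangle$ that meet $\Sigma$.
\end{definition}

\begin{proposition}\label{prop:Z}
The set $\Sigma$ is finite, and $Z$ is closed of dimension less than $\min(n,3)$.
\end{proposition}

\begin{proof}
By smoothness, neither gradient vanishes anywhere. At a point of $\Sigma$ we thus have $\nabla F_2=\lambda\nabla F_1$ with $\lambda\neq0$, and Euler's formula gives $d_2F_2=\lambda d_1F_1$. A point of $\Sigma\cap D$ would therefore lie on both components, contradicting transversality. So the closed set $\Sigma$ misses the hypersurface $D$ and is finite. For $n=2$, each of its points lies on exactly one member of the pencil.

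Put $k=\min(n,3)$. On a fixed line, the pairs of forms of degrees $d_1,d_2$ form a space of dimension $2n+2$. Those whose product has at most $k$ distinct zeros depend on at most $k+2$ parameters. Lines depend on $2n-2$ parameters, so the corresponding incidence set in $B\times\mathbb G(1,n)$ has dimension at most $\dim B+k-2$. It is defined over $\QQ$, so its fiber over $F$ has dimension at most $k-2$. These lines sweep out a set of dimension at most $k-1$.
\end{proof}

The following notation is fixed from now on.

\begin{setup}\label{setup}
Let $f\colon Y\to\PP^n$ be a nonconstant map from a smooth connected projective curve, with $f(Y)\not\subset Z\cup D$. Put
\[
L=f^*H,\qquad e=\deg L,\qquad S=f^{-1}(D)_{\mathrm{red}},\qquad \chi=2g(Y)-2+\deg S,
\]
and let $c,\kappa$ be as in \eqref{eq:constants}. Let $K=\CC(Y)$. A subscript $K$ denotes extension of scalars, or the generic fiber of a sheaf. We view $f$ as a point $p=[x]\in\PP^n(K)$, where $x\in V_K$ spans the generic fiber of $L^{-1}\subset V\otimes\OO_Y$. Given a nonconstant $t\in K$, a prime denotes $d/dt$. Note that $x'\notin Kx$ and $F_i(x)\neq0$.
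\end{setup}

\subsection{Log tangent sheaves}
Since $f^*T_{\PP^n}=\sHom(L^{-1},(V\otimes\OO_Y)/L^{-1})$, a vector $v\in V_K$ defines a rational section $x\mapsto v$ of $f^*T_{\PP^n}$. Suppose that $x$ is scaled to generate $L^{-1}$ at a point $y\in Y$, and that $v\in V\otimes\OO_y$. This section lies in the stalk at $y$ of the subsheaf $f^*T_{\PP^n}(-\log D)$ if and only if
\begin{equation}\label{eq:log}
\partial_vF_i(x)\in F_i(x)\,\OO_y\qquad\text{for }i=1,2.
\end{equation}
To see this, take local equations of the components of $D$ through $f(y)$ as part of a coordinate system.

Let $R$ be the divisor of zeros of $df\colon T_Y(-S)\to f^*T_{\PP^n}(-\log D)$, and put $\tau=\deg R\geq0$. We define the \emph{log normal bundle} $N$ by the exact sequence of vector bundles
\begin{equation}\label{eq:normal}
0\to T_Y(R-S)\to f^*T_{\PP^n}(-\log D)\to N\to0 .
\end{equation}
It has rank $n-1$, and the choice of $x$ identifies $N_K$ with $V_K/\langle x,x'\rangle$. The middle term has degree $(n+1-2n)e$, so
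\begin{equation}\label{eq:degN}
\deg N=\chi-\tau-(n-1)e .
\end{equation}

\subsection{Construction of first-order deformations}
By an \emph{operator} we mean a map $\delta+A\colon V_K\to V_K$, where $A\in\End(V_K)$ and $\delta$ is a derivation of the field $K$ acting on each coordinate. We do not require $\delta$ to vanish on $\CC$. By the Leibniz rule, an operator induces a $K$-linear map $W\to V_K/W$ for every subspace $W\subset V_K$. Thus it moves all points and lines of $\PP^n_K$ to first order. The operator $\Delta_G$ below describes how they move when $F$ is perturbed in the direction $G$.

\begin{proposition}\label{prop:operators}
For each nonconstant $t\in K$ there is a $K$-linear map $G\mapsto\Delta_G$ from $B_K$ to the space of operators, such that the following hold.
\begin{enumerate}
\item A change of $t$ alters each $\Delta_G$ by a $K$-multiple of $d/dt$.
\item If $G=A\cdot F+\gamma F$ with $A\in\End(V_K)$ and $\gamma\in K^2$, then $\Delta_G+A$ is a scalar matrix.
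\item If $t$ is a local parameter at $y$ and $G\in B\otimes\OO_y$, then $\Delta_G$ preserves $V\otimes\OO_y$. If also $G(x)=0$, then $x\mapsto\Delta_Gx$ is regular at $y$ as a section of $f^*T_{\PP^n}(-\log D)$.
\end{enumerate}
\end{proposition}

We first check that $D$ has no infinitesimal automorphisms.

\begin{lemma}\label{lem:aut}
If $A\in\End(V)$ is traceless and $A\cdot F=\gamma F$, then $A=0$ and $\gamma=0$.
\end{lemma}

\begin{proof}
It is enough to show that $A$ is scalar. If $d_2\geq3$, the partial derivatives of $F_2$ form a regular sequence of forms of degree at least two, so they satisfy no nonzero relation with linear coefficients. Since $(A-\frac{\gamma_2}{d_2}\mathrm{id})\cdot F_2=0$, the matrix $A$ is scalar. Otherwise $D$ consists of two conics. The vector field defined by $A$ is tangent to both, so it vanishes at their four common points. No three of these are collinear, so again $A$ is scalar.
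\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:operators}]
For a derivation $\delta$, let $F^\delta$ be the result of applying $\delta$ to the coefficients of $F$. These are algebraically independent, so every element of $B$ equals $F^\delta$ for some derivation $\delta\colon\CC\to\CC$. We can therefore choose a derivation $\delta_G$ of $\CC$, a traceless matrix $A_G$ and a vector $\gamma_G\in\CC^2$, all linear in $G\in B$, with
\begin{equation}\label{eq:split}
G=F^{\delta_G}-A_G\cdot F+\gamma_GF .
\end{equation}
By Lemma~\ref{lem:aut}, we may require that the triple attached to $-A\cdot F+\gamma F$ be $(0,A,\gamma)$ whenever $A$ is traceless.

Since $K$ is finite over $\CC(t)$, each $\delta_G$ extends uniquely to a derivation of $K$ with $\delta_Gt=0$. Now extend $G\mapsto(\delta_G,A_G,\gamma_G)$ to $B_K$ by $K$-linearity, so that \eqref{eq:split} still holds, and put $\Delta_G=\delta_G+A_G$. Two derivations of $K$ that agree on $\CC$ differ by a multiple of $d/dt$, which gives (1). Property (2) holds by construction for traceless $A$, and by Euler's formula for scalar $A$.

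For (3), embed $K$ in $\CC((t))$ by expansion at $y$. When $G\in B$, the uniqueness of the extension shows that $\delta_G$ acts on these series coefficient by coefficient. Hence $\delta_G$ preserves $\OO_y$, and the same follows for $G\in B\otimes\OO_y$. As $\delta_Gt=0$, it preserves every ideal $t^j\OO_y$ as well. Scale $x$ to generate $L^{-1}$ at $y$, and put $v=\Delta_Gx$. The chain rule and \eqref{eq:split} give
\[
\delta_G\bigl(F_i(x)\bigr)=G_i(x)+\partial_vF_i(x)-\gamma_{G,i}F_i(x).
\]
The left side lies in $F_i(x)\OO_y$. So if $G(x)=0$, then $v$ satisfies \eqref{eq:log}.
\end{proof}

\subsection{Lazarsfeld kernel bundles}
Let $\nu(G)\in N_K$ be the class of $x\mapsto\Delta_Gx$. By Proposition~\ref{prop:operators}(1), the linear map $\nu\colon B_K\to N_K$ does not depend on $t$. By Proposition~\ref{prop:operators}(2), for every linear form $l\in V_K^\vee$, every $v\in V_K$ and every $\gamma\in K^2$ we have
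\begin{equation}\label{eq:nu}
\nu(l\,\partial_vF)=-l(x)\,v\quad\text{and}\quad\nu(\gamma F)=0\qquad\text{in }V_K/\langle x,x'\rangle .
\end{equation}

Let $M=\ker(V^\vee\otimes\OO_Y\to L)$ be the bundle of linear forms vanishing at the moving point $p$. It has degree $-e$, and $M\otimes L=f^*(\Omega_{\PP^n}(2))$ is globally generated.

\begin{proposition}[cf.\ {\cite[\S2.3]{ATY}}]\label{prop:maps}
For each $P\in B_1$, the rule $l\mapsto\nu(lP)$ defines a morphism $M\to N$. The images of these morphisms span $N_K$.
\end{proposition}

\begin{proof}
Regularity is Proposition~\ref{prop:operators}(3). By \eqref{eq:nu}, the map $\nu$ is surjective and kills every $\gamma F$. Since $F_i(x)\neq0$, it remains surjective on the pairs vanishing at $p$. These are the sums of products $lP$ with $l\in M_K$ and $P\in B_1$.
\end{proof}

Each part of the next lemma will be used twice. For $n\geq3$, the second part is the linear algebra of \cite[Lemma 2.2]{Cle03}.

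\begin{lemma}\label{lem:bundles}
Let $\mathcal E$ and $\mathcal F$ be vector bundles on $Y$.
\begin{enumerate}
\item If $\mathcal F$ is generically globally generated, then every subsheaf of $\mathcal F$ has degree at most $\deg\mathcal F$. In particular $\deg\mathcal F\geq0$.
\item Suppose that $\mathcal F$ has rank $n-1$, and that $U\subset\Hom(\mathcal E,\mathcal F)$ is a linear space of maps whose images span $\mathcal F_K$. Then either there is a map $\mathcal E\to\mathcal F^{\oplus c}$ of rank at least two, or all members of $U$ vanish on a common subbundle of corank one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any quotient of $\mathcal F$ is generically globally generated. It thus contains a trivial subsheaf of full rank, and has nonnegative degree.

(2) Suppose that the first alternative fails, and work on generic fibers. All nonzero members of $U$ have rank one, and we must show that their kernels agree. If $n=2$, two members with different kernels would give a map of rank two to $\mathcal F^{\oplus2}$. If $n\geq3$, two nonzero members with different images have the same kernel, since otherwise their sum has rank two. Two members with the same image can both be compared with a third whose image is different, which exists because $\dim\mathcal F_K\geq2$.
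\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep Setup~\ref{setup} and suppose throughout this section that
\begin{equation}\label{eq:violation}
c\chi<e .
\end{equation}
We construct the associated lines in \S\ref{sec:lines}. Their degree is compared with $\chi$ in \S\ref{sec:lower} and with $e$ in \S\ref{sec:upper}, and the two estimates are combined in \S\ref{sec:end}.

\subsection{Associated lines}\label{sec:lines}

\begin{proposition}\label{prop:line}
There is a line $\ell\subset\PP^n_K$ through $p$ such that $\nu$ kills the space $I_\ell\subset B_K$ of pairs vanishing on $\ell$.
\end{proposition}

\begin{proof}
Suppose that some map $M\to N^{\oplus c}$ has rank at least two, and let $\mathcal I$ be its image. Its kernel is a subsheaf of a trivial bundle, so $\deg\mathcal I\geq\deg M=-e$. Hence $\deg(\mathcal I\otimes L)\geq e$. By Proposition~\ref{prop:maps}, the bundle $N\otimes L$ is generically globally generated. Lemma~\ref{lem:bundles}(1) and \eqref{eq:degN} now give
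\[
e\leq c\deg(N\otimes L)=c(\chi-\tau),
\]
contradicting \eqref{eq:violation}.

By Lemma~\ref{lem:bundles}(2), the maps of Proposition~\ref{prop:maps} therefore vanish on a common hyperplane of $M_K$. This hyperplane consists of the linear forms vanishing on a line $\ell$ through $p$, and its products with $B_1$ span $I_\ell$.
\end{proof}

\begin{definition}
We fix such an $\ell$ and call it the \emph{associated line}. Let $E$ be the corresponding rank two subbundle, so that $L^{-1}\subset E\subset V\otimes\OO_Y$, and put $s=\deg E^\vee\geq0$.
\end{definition}

The annihilator $E^\perp\subset M$ of $E$ has rank $n-1$ and degree $-s$. The line bundle $Q=M/E^\perp\simeq(E/L^{-1})^\vee$ has degree $s-e$.

\subsection{A lower bound for \texorpdfstring{$\chi$}{chi}}\label{sec:lower}

\begin{proposition}\label{prop:lower}
We have $\kappa s+\tau\leq c\chi$.
\end{proposition}

\begin{proof}
The maps of Proposition~\ref{prop:maps} factor through $Q$. They define a generically surjective morphism
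\[
\rho\colon B_1\otimes\OO_Y\to N_1:=\sHom(Q,N),\qquad \rho(P)(l)=\nu(lP).
\]
So $N_1$ is generically globally generated, and by \eqref{eq:degN}
\begin{equation}\label{eq:degN1}
0\leq\deg N_1=\chi-\tau-(n-1)s .
\end{equation}
The map $\rho$ kills the pairs vanishing on $\ell$. Each $P\in B_2$ therefore gives a morphism
\[
E^\vee=(V^\vee\otimes\OO_Y)/E^\perp\to N_1,\qquad m\mapsto\rho(mP).
\]
The images of these morphisms span $(N_1)_K$. Indeed, $\rho$ kills every $\partial_vF$ by \eqref{eq:nu}, and $B_1$ is spanned by the products $mP$ together with the $\partial_vF$. (The latter are needed only when $d_1=1$.)

We apply Lemma~\ref{lem:bundles}(2) to these morphisms. In the first alternative $E^\vee$ embeds in $N_1^{\oplus c}$, so $s\leq c\deg N_1$ by Lemma~\ref{lem:bundles}(1). By \eqref{eq:degN1} this reads $\kappa s+c\tau\leq c\chi$, which implies the proposition.

It remains to exclude the second alternative. In that case there is a $K$-point $q\in\ell$ such that
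\begin{equation}\label{eq:q}
\nu(lmP)=0\quad\text{for all }P\in B_2\text{ and all }l,m\in V_K^\vee\text{ with }l(p)=m(q)=0 .
\end{equation}
Thus $\rho$ kills every pair vanishing at $q$, as well as every $\partial_vF$. It follows that $(N_1)_K$, which has dimension $n-1$, is a quotient of the cokernel of the Jacobian
\[
V_K\to K^2,\qquad v\mapsto\partial_vF(q).
\]
The Jacobian is nonzero because the $D_i$ are smooth. Hence $n=2$ and the Jacobian has rank one. So $q$ is a $K$-point of the finite set $\Sigma$. In particular $q$ is constant, and $q\neq p$.

Since $\dim V=3$, there is a nonzero $v\in V_K$ with $\partial_vF(x)=0$. Choose a linear form $m$ with $m(q)=0$ and $m(x)=1$. The pair $\partial_vF$ vanishes at $p$, so \eqref{eq:q} gives $\nu(m\,\partial_vF)=0$. By \eqref{eq:nu}, this means that $v=\alpha x+\beta x'$ for some $\alpha,\beta\in K$. The equation $\partial_vF(x)=0$ becomes
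\[
\alpha\,d_iF_i(x)+\beta\,\bigl(F_i(x)\bigr)'=0\qquad(i=1,2).
\]
Therefore $\beta\neq0$ and $F_2(x)/F_1(x)^{d_2/d_1}$ is constant. So $f(Y)$ lies on a member of the pencil of Definition~\ref{def:Z}. This member does not contain $q$, because $f(Y)\not\subset Z$. Hence $E=L^{-1}\oplus\OO_Y\,q$ and $s=e$. Now \eqref{eq:degN1} gives $\chi\geq e$, contradicting \eqref{eq:violation}.
\end{proof}

\subsection{An upper bound for \texorpdfstring{$e$}{e}}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have $e\leq\kappa s+\tau$.
\end{proposition}

The proof rests on two lemmas about the points of $D\cap\ell$. Let $q_1,\dots,q_r$ be these points, listed without multiplicity, and let $\widetilde K$ be a finite extension of $K$ over which they are defined. For general $y\in Y$, the line given by the fiber $E|_y$ passes through $f(y)$ and meets $D$ in $r$ points. Since $f(Y)\not\subset Z$, we have
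\begin{equation}\label{eq:r}
r>\min(n,3).
\end{equation}
As $p\notin D$, we can choose $w\in E_{\widetilde K}$ so that
\[
q_j=[w+a_jx],\qquad a_j\in\widetilde K,\quad a_1=0,\quad a_2=1 .
\]
The $a_j$ are the cross-ratios of the configuration $(p,q_1,\dots,q_r)$.

\begin{lemma}\label{lem:constant}
If $e>3s+\tau$, then all the $a_j$ are constant.
\end{lemma}

\begin{proof}
Let $G\in I_\ell$. Since $\nu(G)=0$, there is a unique $h\in K$ such that the operator
\[
\Delta_G^\circ=\Delta_G-h\,\frac{d}{dt}
\]
preserves $Kx$. It is $K$-linear in $G$, and independent of $t$ by Proposition~\ref{prop:operators}(1).

\emph{Step 1: $\Delta^\circ_G$ also preserves $E_K$.} Let $t$ be a local parameter at $y$, and suppose that $G\in I_\ell$ is regular at $y$. Then $df(h\,d/dt)$ is the section $x\mapsto\Delta_Gx$. By Proposition~\ref{prop:operators}(3) and \eqref{eq:normal}, the vector field $h\,d/dt$ is a local section of $T_Y(R-S)\subset T_Y(R)$. So $\Delta^\circ_G$ maps $V\otimes\OO_y$ into $V\otimes\OO_Y(R)_y$. Each $P\in B_1$ therefore defines a morphism
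\[
E^\perp\otimes E^\perp\otimes(E/L^{-1})\to\OO_Y(R),\qquad l\otimes m\otimes u\mapsto m\bigl(\Delta^\circ_{lP}\,u\bigr).
\]
It is linear in $u$ by the Leibniz rule, since $m(u)=0$.

The bundle $E^\perp\otimes(\det E^\perp)^{-1}\simeq\bigwedge^{n-2}\bigl((V\otimes\OO_Y)/E\bigr)$ is globally generated. If the morphism above were nonzero, the line bundle $Q(R)\otimes(\det E^\perp)^{-2}$ would thus have a nonzero section. But its degree is $3s+\tau-e<0$. So the morphism vanishes for every $P$. This proves Step 1, because the products $lP$ span $I_\ell$.

\emph{Step 2: a dimension count.} For an operator $\Delta$, let $[\Delta]$ be the pair of induced linear maps $Kx\to V_K/Kx$ and $E_K\to V_K/E_K$. These pairs form a $K$-vector space $T$ of dimension $n+(n-1)$, namely the tangent space to the flag variety at $(p,\ell)$. Each of them equals $[A]$ for some matrix $A$, and $[d/dt]\neq0$. Consider
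\[
\widetilde\nu\colon B_K\to T/K[d/dt],\qquad G\mapsto[\Delta_G].
\]
By Proposition~\ref{prop:operators}(2), we have $\widetilde\nu(A\cdot F+\gamma F)=-[A]$, so $\widetilde\nu$ is surjective. By Step 1, it factors through $B_K/I_\ell$. Its kernel on this quotient has dimension $(2n+2)-(2n-2)=4$.

Now extend scalars to $\widetilde K$. We identify the class of $G$ modulo $I_\ell$ with the pair of polynomials $G(w+zx)$ in a variable $z$. The class of $F$ is $\varphi=(\varphi_1,\varphi_2)$, where
\[
\varphi_i=F_i(x)\prod_j(z-a_j)^{\mu_{ij}},\qquad \mu_{1j}+\mu_{2j}>0 .
\]
The kernel contains the five elements
\[
(\varphi_1,0),\qquad(0,\varphi_2),\qquad\partial_z\varphi,\qquad z\,\partial_z\varphi,\qquad\partial_t\varphi .
\]
Indeed, the first two are classes of pairs $\gamma F$. The last three are the classes of $A\cdot F$ for matrices $A$ sending $(w,x)$ to $(x,0)$, $(0,x)$ and $(w',x')$. For these, $[A]$ equals $0$, $0$ and $[d/dt]$ respectively.

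There is consequently a nontrivial relation, with coefficients in $\widetilde K$,
\[
\gamma_i\varphi_i+(\alpha+\beta z)\,\partial_z\varphi_i+\lambda\,\partial_t\varphi_i=0\qquad(i=1,2).
\]
Dividing by $\varphi_i$ and taking the residue at $z=a_j$, for an $i$ with $\mu_{ij}>0$, we get
\[
\alpha+\beta a_j=\lambda a_j'\qquad(j=1,\dots,r).
\]
The cases $j=1,2$ give $\alpha=\beta=0$. Then $\lambda\neq0$, since the relation is nontrivial. Hence $a_j'=0$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:count}
If all the $a_j$ are constant, then $(r-2)e\leq(2n-1)s$.
\end{lemma}

\begin{proof}
A finite cover of $Y$ multiplies $e$ and $s$ by the same factor, so we may assume $\widetilde K=K$. Let $\Gamma$ be the divisor on $Y$ for which $x$ and $w$ are regular sections of $E(\Gamma)$ with no common zero, and put $b=\deg\Gamma$. Since $x$ is a nonzero section of $L^{-1}(\Gamma)$, we have $b\geq e$.

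Let $\Gamma_j$ be the divisor of zeros of the section $w+a_jx$ of $E(\Gamma)$. The map $q_j\colon Y\to\PP^n$ satisfies $\deg q_j^*H=b-\deg\Gamma_j$. The $\Gamma_j$ have disjoint supports, because the $a_j$ are distinct constants. The nonzero section $x\wedge w=x\wedge(w+a_jx)$ of $(\det E)(2\Gamma)$ vanishes on each of them, so $\sum_j\deg\Gamma_j\leq2b-s$. Therefore
\[
\sum_j\deg q_j^*H\ \geq\ (r-2)b+s\ \geq\ (r-2)e+s .
\]

On the other hand, let $\pi\colon\PP(E)\to\PP^n$ be the natural map from the ruled surface of lines in $E$. The class $\pi^*H$ is nef and $(\pi^*H)^2=s$. The $q_j$ define distinct sections of $\PP(E)$, all contained in the effective divisor $\pi^*D$. Hence $\sum_j\deg q_j^*H\leq\pi^*H\cdot\pi^*D=2ns$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
If $e\leq3s+\tau$ we are done, since $\kappa\geq3$. Otherwise the two lemmas give $(r-2)e\leq(2n-1)s$. By \eqref{eq:r}, this implies $e\leq3s$ when $n=2$, and $e\leq ns$ when $n\geq3$. In both cases $e\leq\kappa s$.
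\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Z$ as in Definition~\ref{def:Z}. By Proposition~\ref{prop:Z}, it is a proper closed subset of dimension at most two. If a map $f$ as in Setup~\ref{setup} satisfied $c\chi<e$, then Propositions~\ref{prop:lower} and~\ref{prop:upper} would give $e\leq\kappa s+\tau\leq c\chi$, a contradiction. So $\chi\geq e/c$, which is (1) for $n\geq3$ and (2) for $n=2$.
\end{proof}

\begin{remark}
For $n=2$, no component of $Z$ can be omitted. A line meeting $D$ in at most two points has $\chi\leq0$. The member of the pencil through a point of $\Sigma$ is singular there, and it meets $D$ only along $D_1\cap D_2$, transversally to $D_1$. A component of degree $k\leq3$ of this member is therefore rational, and its normalization has $\chi=kd_1-2$. For two conics, $k=1$ and $\chi=0$. For a line and a cubic, $\chi=k-2<k/2$.
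\end{remark}

\end{document}
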